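\documentclass{amsart}
\usepackage{amsmath,amssymb,epigraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\qc}{QC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cJ{\mathcal J}
\def\cO{\mathcal O}\def\cP{\mathcal P}
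\def\NN{\mathbb N}\def\TT{\mathbb T}\def\HH{\mathbb H}\def\CC{\mathbb C}
\def\Ga{\mathbb G_a}\def\fb{\mathfrak b}
\def\ot{\otimes}\def\bt{\boxtimes}\def\id{\mathrm{id}}

\begin{document}

\title[Sheaves on products of stacks]{Sheaves on products of stacks:\\
countability and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi, Francis and Nadler proved tensor product and integral transform
formulas for quasi-coherent sheaves on perfect stacks. We prove that
$\qc(X)\ot\qc(X')\simeq\qc(X\times X')$ whenever $X$ and $X'$ are countable
colimits of perfect stacks, with no assumption of algebraicity, flatness or
dualizability, and we deduce the relative formula and a theorem on integral
transforms. We then find the limits of the formula. It holds for a given $X$
and all $X'$ exactly when $\qc(X)$ is dualizable. For algebraic stacks locally
of finite type over a field, with quasi-compact separated diagonal and affine
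stabilizers, we determine all pairs for which it holds. The answer involves the
bounding number $\fb$: the formula fails for one pair of smooth separated
complex surfaces, and is independent of ZFC for another.
\end{abstract}

\maketitle

\epigraph{\it I do not know if this restriction [\ldots] is necessary.}
{J.H.C. Whitehead, on products of CW complexes \cite{Wh}, quoted in \cite{BT}}

\tableofcontents

\section{Introduction}

This paper asks how far the tensor product and integral transform formulas for
quasi-coherent sheaves extend. Write $\qc(X)$ for the stable $\infty$-category
of quasi-coherent sheaves on a derived stack $X$. We say that a pair $(X,X')$
satisfies the \emph{K\"unneth formula} if the external product
$$\bt:\qc(X)\ot\qc(X')\longrightarrow\qc(X\times X')$$
is an equivalence.

Ben-Zvi, Francis and Nadler \cite[Theorem 1.2]{BFN}, extending work of To\"en
\cite{To} on schemes, proved this formula and its relative version for perfect
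stacks. Their argument and its later extensions rest on a finiteness property of
$\qc(X)$, either compact generation or dualizability. Both properties fail for
$B\Ga$ and $BGL_2$ in positive characteristic, and for $BGL_2[[t]]$ in
characteristic zero \cite{HNR,S2}. We show that they can be replaced by a count
of charts, and we determine how large the count may be.

Throughout, $k$ is a nonzero commutative derived ring in any of the senses of
\cite{BFN}. A stack is an accessible functor from commutative derived
$k$-algebras to spaces; no descent condition is needed. Undecorated products and
tensor products are over $k$.

\subsection{Countable stacks}

Recall that $X$ is perfect if its diagonal is affine and
$\qc(X)\simeq\Ind\Perf(X)$. Affine schemes are perfect.

\begin{definition}
A stack $X$ is \emph{countable} if there is a diagram $(X_i)$ of perfect stacks
over $X$, indexed by a simplicial set with countably many simplices, such that
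$\qc(X)\to\lim_i\qc(X_i)$ is an equivalence.
\end{definition}

Only the number of charts is restricted. The rings may have any cardinality and
the maps between charts are arbitrary. Since $\qc$ takes colimits to limits and
satisfies flat hyperdescent \cite[\S D.6.3]{SAG}, the following are countable:
\begin{enumerate}
\item Perfect stacks.
\item Quasi-compact geometric stacks with quasi-affine diagonal, where the atlas
is only required to be fpqc. For example, $BG$ for any flat affine group
scheme $G$.
\item Artin $n$-stacks having a smooth hypercover with countably many affine
pieces. For example, the stack of vector bundles on a projective curve.
\item Countable colimits of perfect stacks, and their sheafifications. For
example, $\operatorname{Spf}k[[t]]$, $\colim_n\mathbb A^n$, the affine
Grassmannian, and the constant stack on a countable CW complex.
\end{enumerate}

\subsection{Tensors and functors}

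The K\"unneth formula holds when one of the two categories is dualizable
\cite[Ch.~3, \S3.1]{GR}. Drinfeld and Gaitsgory \cite{DG} proved dualizability
for a large class of algebraic stacks in characteristic zero, and Stefanich
\cite{S2} decided it for Noetherian algebraic stacks with affine stabilizers and
separated diagonal. Without dualizability, Lurie proposed to complete the tensor
product (see \cite[Remark 1.3]{BFN}). The closest result to ours is again due to
Stefanich \cite{S1}. For quasi-compact geometric stacks with quasi-affine
diagonal, he identifies $\qc(X\times_YX')$ with the left completion of
$\qc(X)\ot_{\qc(Y)}\qc(X')$. He obtains the uncompleted formula, and the formula
for functors, when $\cO_X$ and $\cO_Y$ are compact and truncated.

Call a morphism $W\to Z$ \emph{concentrated} if the structure sheaf of
$W\times_ZS$ is compact for every affine $S\to Z$. Call it \emph{$0$-affine} if
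that sheaf is moreover a generator of $\qc(W\times_ZS)$. Quasi-affine morphisms
are $0$-affine.

\begin{theorem}\label{main}
Let $Y$ be a stack with $0$-affine diagonal.
\begin{enumerate}
\item For maps $X\to Y\leftarrow X'$ with $X$, $Y$, $X'$ countable, the external
product is an equivalence
$$\qc(X)\ot_{\qc(Y)}\qc(X')\simeq\qc(X\times_YX').$$
In particular, any two countable stacks satisfy the K\"unneth formula.
\item Let $f:X\to Y$ have countable fibers over affines and concentrated
relative diagonal. Then integral transforms define an equivalence
$$\qc(X\times_YX')\simeq\Fun_{\qc(Y)}(\qc(X),\qc(X'))$$
for every $X'\to Y$ if and only if $f$ is concentrated.
\end{enumerate}
\end{theorem}

Here $\Fun$ denotes colimit preserving linear functors. The theorem contains
both assertions about $\qc$ in \cite[Theorem 1.2]{BFN}, and it shows that the
left completion in \cite{S1} is never needed. We do not extend the assertions
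of \cite{BFN} about $\Perf$.

\begin{remark}
A condition on the diagonal of $Y$ is necessary. For affine $X$ and $X'$ the
tensor product in (1) is generated by its unit, so $\cO$ must generate
$\qc(X\times_YX')$. This fails for the classifying stack of an elliptic curve.
\end{remark}

\subsection{Uncountable stacks}

Countability cannot be relaxed in general, even for one factor:
Example~\ref{wedges} is a pair of stacks, glued from $\aleph_0$ and $\aleph_1$
affines, for which the formula fails. If nothing is assumed about $X'$, the
known sufficient condition on $X$ turns out to be necessary.

\begin{theorem}\label{dualizable}
For a stack $X$, the pair $(X,X')$ satisfies the K\"unneth formula for every
stack $X'$ if and only if $\qc(X)$ is dualizable.
\end{theorem}

This is a geometric counterpart of Efimov's characterizations of dualizability
by flatness and by the axiom AB6 \cite{Ef}. Its proof uses the idea of the
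latter.

For algebraic stacks we can decide the question pair by pair. The \emph{size} of
an algebraic stack is the least number of quasi-compact opens that cover it.
Following \cite{HNR,S2}, it is \emph{well stabilized} if no stabilizer at a
field-valued point of positive characteristic contains $\Ga$. This is automatic
for schemes and in characteristic zero. The \emph{bounding number} $\fb$ is the
least cardinality of a family of functions $\NN\to\NN$ that no single function
eventually dominates. It is regular, it satisfies
$\aleph_1\le\fb\le2^{\aleph_0}$, and the equality $\fb=\aleph_1$ is independent
of ZFC (see \cite[\S2.1]{BT}).

\begin{theorem}\label{classification}
Let $k$ be a field. Let $X$ and $X'$ be ordinary algebraic stacks locally of
finite type over $k$, with quasi-compact separated diagonals and affine
stabilizers. Then $(X,X')$ satisfies the K\"unneth formula if and only if, after
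possibly exchanging $X$ and $X'$, one of the following holds:
\begin{enumerate}
\item $X$ is well stabilized and its irreducible components are quasi-compact.
\item Every irreducible component of $X$ has size at most $\aleph_0$, and every
irreducible component of $X'$ has size less than $\fb$.
\end{enumerate}
\end{theorem}

\begin{example}
For an infinite set $A\subset\CC$, glue the planes $\Spec\CC[y,(x-a)/y]$, for
$a\in A$, along their common open subset $y\ne0$. The result $P_A$ is a smooth
irreducible surface of size $|A|$. It is separated, because the coordinate rings
of two distinct charts together generate $\CC[x,y^{\pm1}]$. The K\"unneth
formula holds for $(P_{\mathbb Z},P_{\mathbb Z})$ and fails for
$(P_{\mathbb Z},P_\CC)$. If $|A|=\aleph_1$, it holds for $(P_{\mathbb Z},P_A)$
exactly when $\fb>\aleph_1$.

In positive characteristic it fails for $B\Ga$ and the affine line with $\fb$
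origins. So it is not enough that one factor be of finite type.
\end{example}

\begin{remark}
Our guide is the question of when a product of CW complexes is a CW complex.
This is so if one factor is locally finite (Whitehead \cite{Wh}) or both are
countable (Milnor \cite{Mi}), but not always (Dowker \cite{Do}). After work of
Gruenhage \cite{Gr} and Tanaka \cite{Ta}, Brooke-Taylor \cite{BT} gave a complete
answer of the same shape as Theorem~\ref{classification}. We use none of these
results, but we borrow their ideas. The alternating construction in
Section~\ref{countable case} follows Milnor, the use of Hechler conditions in
Section~\ref{b case} is suggested by Brooke-Taylor's proof, and the
counterexamples use the combinatorics of Dowker and Gruenhage.
\end{remark}

\subsection{Centers and traces}

In Section~\ref{applications} we extend the calculations of centers, traces and
mapping stacks in \cite{BFN} to countable stacks with quasi-affine diagonal.

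\section{Preliminaries}

In this section we fix conventions and prove two lemmas. The first describes
elements of a tensor product of categories. It is used both to prove the
K\"unneth formula and to refute it.

\subsection{$\infty$-categories}

A category will mean a presentable stable $k$-linear $\infty$-category. Functors
between categories, other than right adjoints, are $k$-linear and preserve
colimits. We write $\Hom(x,y)$ for the $k$-module of maps and $[x,y]$ for its
$\pi_0$. We use the following standard facts (\cite[Ch.~5]{HTT},
\cite[Ch.~1]{GR}).

\begin{enumerate}
\item[(a)] A compactly generated category $\cA$ is dualizable, so $\cA\ot-$
preserves limits, and in particular kernels of functors. The dual
$\cA^\vee=\Fun(\cA,\Mod_k)$ is compactly generated, and its compact objects are
the functors $\Hom(a,-)$ with $a$ compact. If $\cA'$ is also compactly
generated, then $\cA\ot\cA'$ is compactly generated by external products of
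compact objects. For compact $a$, the right adjoint of $a\bt-$ is
$\Hom(a,-)\ot\id$.
\item[(b)] Let $\lambda$ be an infinite cardinal. An object of a compactly
generated category is $\lambda^+$-compact if and only if it is the colimit of a
filtered diagram of compact objects of cardinality at most $\lambda$. For
$\lambda=\aleph_0$ the diagram may be taken to be a sequence.
\item[(c)] If $\cC$ is generated by its subcategory $\cC^\mu$ of $\mu$-compact
objects, as it is for all large regular $\mu$, then the colimit functor
$\Ind(\cC^\mu)\to\cC$ is a localization: its right adjoint is fully faithful. A
tensor product of localizations is a localization.
\end{enumerate}

\begin{lemma}\label{elements}
Let $\omega:\cC\to\Mod_k$ and $\omega':\cC'\to\Mod_k$ be functors, and let
$N\in\cC\ot\cC'$.
\begin{enumerate}
\item Every element of $\pi_0(\omega\ot\omega')(N)$ has the form $q_*(x\ot x')$
for some $q:c\bt c'\to N$, $x\in\pi_0\omega(c)$ and $x'\in\pi_0\omega'(c')$.
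\item If $q_*(x\ot x')=0$, then there are maps $d\to c$ in $\cC$ and $d'\to c'$
in $\cC'$ such that $x$ lifts to $\omega(d)$, $x'$ lifts to $\omega'(d')$, and
$q|_{d\bt d'}$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Take localizations $\pi:\Ind(\cC^\mu)\to\cC$ and
$\pi':\Ind(\cC'^\mu)\to\cC'$. For (2), choose $\mu$ so that $c$ and $c'$ are
$\mu$-compact. By (a), $\omega\pi=\colim_i\Hom(d_i,-)$ for a cofiltered diagram
$(d_i)$ in $\cC^\mu$, with tautological classes $x_i\in\pi_0\omega(d_i)$. Define
$d'_j$ and $x'_j$ likewise. Evaluate $\omega\pi\ot\omega'\pi'$ on the image of
$N$ under the fully faithful right adjoint of $\pi\ot\pi'$. This gives a
bijection
$$\colim_{i,j}\,[d_i\bt d'_j,N]\longrightarrow\pi_0(\omega\ot\omega')(N),
\qquad g\mapsto g_*(x_i\ot x'_j).$$
Its surjectivity is (1). For (2), represent $x$ and $x'$ by maps $d_i\to c$ and
$d'_j\to c'$, and use injectivity.
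\end{proof}

\subsection{Base change}

Pushforward along a concentrated morphism preserves colimits and satisfies base
change and the projection formula \cite[Proposition 3.10, Remark 3.11]{BFN}.

\begin{lemma}\label{affine}
Let $g:W\to Z$ be $0$-affine. For every $Z'\to Z$ we have
$$\qc(W)\ot_{\qc(Z)}\qc(Z')\simeq\qc(W\times_ZZ').$$
If $(Z,X')$ satisfies the K\"unneth formula, then so does $(W,X')$.
\end{lemma}

\begin{proof}
By base change to affines, $g_*$ is conservative. The Barr--Beck theorem and the
projection formula identify $\qc(W)$ with modules over $g_*\cO_W$ in $\qc(Z)$.
In the same way $\qc(W\times_ZZ')$ consists of modules over the pullback of this
algebra. Now apply \cite[Proposition 4.1]{BFN}. For the last assertion take
$Z'=Z\times X'$.
\end{proof}

\section{Countable stacks and copresentations}

For a countable stack $X$, the category $\qc(X)$ may have no nonzero compact
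objects. In this section we show that it is still cut out of a compactly
generated category, by equations of which each compact object sees only
countably many.

\begin{definition}
Let $\lambda$ be an infinite cardinal. A \emph{$\lambda$-copresentation} of a
category $\cC$ is a functor $\Phi:\cA\to\cB$ between compactly generated
categories, taking compact objects to $\lambda^+$-compact objects, together with
an identification $\cC=\ker\Phi$.

An $\aleph_0$-copresentation is \emph{strict} if $\Hom(b,\Phi(-))$ is
$\aleph_1$-compact in $\cA^\vee$ for every compact $b\in\cB$.
\end{definition}

\begin{prop}\label{limits}
Let $(\cC_i)_{i\in I}$ be a diagram of compactly generated categories and
functors preserving compact objects, where $I$ has at most $\lambda$ simplices.
Then $\lim\cC_i$ has a $\lambda$-copresentation. In particular, $\qc(X)$ has an
$\aleph_0$-copresentation when $X$ is countable.

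Suppose that $k$ is a field, $\lambda=\aleph_0$, and $\cC_i=\Mod_{A_i}$ for a
diagram of ordinary $k$-algebras of finite type. Then the copresentation may be
taken strict.
\end{prop}

\begin{proof}
We may assume that $I$ is an $\infty$-category with at most $\lambda$ simplices.
Let $\cA$ be the category of all sections of the coCartesian fibration over $I$
defined by the diagram. An object $M$ has components $M_i\in\cC_i$ and coherent
maps $e_*M_i\to M_j$ for the edges $e:i\to j$. Colimits are computed
componentwise. Evaluation at $i$ has a left adjoint $F_i$, with
$$F_i(x)_j=\colim_{e\in\Map(i,j)}e_*x.$$
So the objects $F_i(x)$ with $x$ compact are compact generators of $\cA$, and
their components are $\lambda^+$-compact. Define
$$\Phi:\cA\to\cB=\prod_{e:i\to j}\cC_j,\qquad
\Phi(M)_e=\cofib(e_*M_i\to M_j).$$
Its kernel consists of the coCartesian sections, so it is $\lim\cC_i$. The
object $\Phi F_i(x)$ is a direct sum of at most $\lambda$ objects that are
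$\lambda^+$-compact, so it is $\lambda^+$-compact.

In the last situation, $\cB$ is compactly generated by the modules $A_j$, one
for each edge $e$. The corresponding functor on $\cA$ is
$M\mapsto\cofib(A_j\ot_{A_i}M_i\to M_j)$. The functors
$M\mapsto M_i=\Hom(F_i(A_i),M)$ are compact in $\cA^\vee$. Since $A_j$ is a
countably generated module over the Noetherian ring $A_i$, it has a resolution
by countably generated free modules. Strictness follows.
\end{proof}

\begin{lemma}\label{small}
Let $\Phi:\cA\to\cB$ be a $\lambda$-copresentation of $\cC$, and let $c\in\cC$.
\begin{enumerate}
\item Given $a\to c$ and $b\to\Phi(a)$ with $a$ and $b$ compact, there is a
factorization $a\to a_1\to c$ with $a_1$ compact and $b\to\Phi(a_1)$ null.
\item Every map to $c$ from a $\lambda^+$-compact object of $\cA$ factors
through an object of $\cC$ that is $\lambda^+$-compact in $\cA$.
\item $\cC$ is generated by $\cC^{\lambda^+}$, and
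$\cC^{\lambda^+}=\cC\cap\cA^{\lambda^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $c$ as a filtered colimit of compact objects under $a$, and use
$\Phi(c)=0$. By (b), $\Phi$ preserves $\lambda^+$-compact objects. So the same
argument with $\lambda^+$-filtered colimits factors a map $x_0\to c$ as in (2)
through a sequence $x_0\to x_1\to\cdots$ of $\lambda^+$-compact objects with
every $\Phi(x_n)\to\Phi(x_{n+1})$ null. Its colimit proves (2). Finally,
$\cC\cap\cA^{\lambda^+}$ is stable, is closed under $\lambda^+$-small colimits,
and consists of $\lambda^+$-compact objects of $\cC$. Its right orthogonal in
$\cC$ vanishes by (2). This gives (3).
\end{proof}

\section{Tensor products and integral transforms}

We first calculate the tensor product of two copresented categories
(Theorem~\ref{tensor}). The calculation reduces to a factorization statement
(Proposition~\ref{rectangles}), which we prove in two cases. We then deduce
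Theorem~\ref{main}. The second case is needed only for
Theorem~\ref{classification}.

\subsection{Tensor products of $\infty$-categories}

Let $\Phi:\cA\to\cB$ be an $\aleph_0$-copresentation of $\cC$, and let
$\Phi':\cA'\to\cB'$ be a $\lambda$-copresentation of $\cC'$. Put
$$\cJ=\cJ(\Phi,\Phi')=\ker(\Phi\ot\id)\cap\ker(\id\ot\Phi')\subset\cA\ot\cA'.$$

\begin{theorem}\label{tensor}
The natural functor $\iota:\cC\ot\cC'\to\cJ$ is an equivalence in each of the
following cases:
\begin{enumerate}
\item[(i)] $\lambda=\aleph_0$;
\item[(ii)] $\lambda<\fb$ and $\Phi$ is strict.
\end{enumerate}
\end{theorem}

Fix $c\in\cC$, $c'\in\cC'$ and a map $q:c\bt c'\to M$ in $\cJ$. A
\emph{rectangle} $(x,x')$ consists of maps $x\to c$ in $\cA$ and $x'\to c'$ in
$\cA'$, with a nullhomotopy of $q|_{x\bt x'}$. Rectangles form an
$\infty$-category. It has sequential colimits, computed on each side, because
$\bt$ preserves them.

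\begin{prop}\label{rectangles}
In cases (i) and (ii), every rectangle $(a,a')$ with $a$ and $a'$ compact maps
to a rectangle $(d,d')$ with $d\in\cC$ and $d'\in\cC'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tensor}, assuming Proposition \ref{rectangles}]
For $c=c'=0$, a rectangle is a map $x\bt x'\to M[-1]$. So the proposition has
the following special case.
\begin{enumerate}
\item[$(*)$] For compact $a$ and $a'$, every map from $a\bt a'$ to an object of
$\cJ$ factors through some $d\bt d'$ with $d\in\cC$ and $d'\in\cC'$. In
particular, such objects generate $\cJ$.
\end{enumerate}

Let $\rho$ be the right adjoint of $\iota$. We show first that the counit
$\iota\rho M\to M$ is an equivalence. It is enough to show that
$$[a\bt a',\iota\rho M]\longrightarrow[a\bt a',M]$$
is bijective for compact $a$ and $a'$. It is surjective by $(*)$. For
injectivity, apply Lemma~\ref{elements}(1) to $\omega=\Hom(a,-)|_\cC$,
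$\omega'=\Hom(a',-)|_{\cC'}$ and $N=\rho M$. It shows that any element of the
source is a composite
$$a\bt a'\xrightarrow{x\bt x'}c\bt c'\xrightarrow{\iota g}\iota\rho M$$
for a map $g:c\bt c'\to\rho M$ in $\cC\ot\cC'$. Let $q:c\bt c'\to M$ be adjoint
to $g$. If our element maps to zero, then $(a,a')$ underlies a rectangle for
$q$. So $x$ and $x'$ factor through objects $d\in\cC$ and $d'\in\cC'$ with
$q|_{d\bt d'}$ null. By adjunction $g|_{d\bt d'}$ is null, and the element is
zero.

It remains to show that $\iota$ is conservative. Let
$\cP'=\Ind(\cC'^{\lambda^+})$. By Lemma~\ref{small}(3), the colimit functor
$\pi':\cP'\to\cC'$ is a localization, and the composite
$\Psi':\cP'\to\cC'\subset\cA'$ is a $\lambda$-copresentation of $\ker\pi'$.
Suppose that $\iota N=0$. By (c), $N$ lifts to an object $\tilde N$ of
$\cC\ot\cP'$. By (a), this category is the kernel of $\Phi\ot\id$ on
$\cA\ot\cP'$. The vanishing of $\iota N$ therefore says that
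$\tilde N\in\cJ(\Phi,\Psi')$. Now apply $(*)$ to the pair $(\Phi,\Psi')$. It
shows that $\cJ(\Phi,\Psi')$ is generated under colimits by objects $d\bt d'$
with $d\in\cC$ and $\pi'd'=0$. These all vanish in $\cC\ot\cC'$, so $N=0$.
\end{proof}

\subsection{The countable case}\label{countable case}

We begin with two observations common to both cases.

First, for $x\to c$ in $\cA$, let $\{x,-\}:\cA\ot\cA'\to\cA'$ be the right
adjoint of $x\bt-$, and use $q$ to define
$$N(x)=\fib(c'\to\{x,M\})\in\cA'.$$
A rectangle with first side $x$ is the same as a map $x'\to N(x)$. The
construction is contravariant in $x$ and takes sequential colimits to limits. If
$x$ is compact, then $\{x,-\}=\Hom(x,-)\ot\id$ commutes with $\Phi'$, and so
$N(x)\in\cC'$. Symmetrically, rectangles with compact second side $x'$ are maps
to an object $N'(x')\in\cC$.

Second, for each compact $a\in\cA$ write $\Phi(a)$ as the colimit of a sequence
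of compact objects $b_m(a)$. Fix an enumeration $(n_l,m_l)_{l\ge0}$ of $\NN^2$
with $n_l\le l$. The \emph{obstruction} of a chain of compact objects
$a_0\to\cdots\to a_l$ is the composite
$$b_{m_l}(a_{n_l})\to\Phi(a_{n_l})\to\Phi(a_l).$$
Suppose that in an infinite chain the obstruction at each stage $l$ becomes null
in $\Phi(a_{l+1})$. Then every map from a compact object to $\colim\Phi(a_l)$ is
null, so $\colim a_l\in\cC$.

\begin{proof}[Proof of Proposition \ref{rectangles} in case (i)]
Here obstructions are defined on both sides. We construct a sequence of
rectangles $(a_l,a'_l)$ with compact sides, starting from $(a,a')$. View
$(a_l,a'_l)$ as a map $a_l\to N'(a'_l)$. Its target lies in $\cC$, so by
Lemma~\ref{small}(1) it factors through a compact object $a_{l+1}$ on which the
obstruction becomes null. View the rectangle $(a_{l+1},a'_l)$ as a map
$a'_l\to N(a_{l+1})$, and choose $a'_{l+1}$ in the same way. The colimit of the
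sequence is the required rectangle.
\end{proof}

\subsection{The bounding number}\label{b case}

For uncountable $\lambda$ we cannot alternate between the two sides. We instead
arrange the choices on the first side into a tree and follow a rapidly growing
branch.

Let $\TT$ be the set of finite sequences of natural numbers. Write $ti$ for the
sequence $t$ followed by $i$. For $f:\NN\to\NN$, write
$f|n=(f(0),\dots,f(n-1))$.

\begin{lemma}\label{branch}
Assume $\lambda<\fb$. Suppose given objects $N_t\in\cC'$ for $t\in\TT$, and for
each $t$ a colimit diagram $N_{t0}\to N_{t1}\to\cdots\to N_t$. Then every map
$a'\to N_\emptyset$ from a compact object of $\cA'$ factors as
$$a'\to d'\to\lim_nN_{f|n}\to N_\emptyset$$
for some $f:\NN\to\NN$ and $d'\in\cC'$. The limit is formed in $\cA'$.
\end{lemma}

\begin{proof}
A \emph{tree with root $t$} is a set $T\subset\TT$ built as follows. It contains
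$t$, and for each $s$ already in $T$ we choose $h_T(s)\in\NN$ and put in the
sequences $si$ with $i\ge h_T(s)$. Let $\HH$ be the set of all trees, ordered by
inclusion. The category $\Fun(\HH^{\rm op},\cA')$ is compactly generated by the
objects $T_!x$ with $x$ compact, where $T_!x$ has value $x$ on the trees
contained in $T$ and $0$ elsewhere.

For a presheaf $\cG$ on $\HH$, let $\cG_t$ be the colimit of $\cG(T)$ over the
trees with root $t$. Let $\cG_f$ be the colimit over the trees containing $f|n$
for all large $n$. Both colimits are filtered. Note that for a fixed tree $T'$,
every sufficiently small tree with root $t$ is contained in $T'$ if $t\in T'$,
and is disjoint from $T'$ otherwise.

\emph{Step 1: a presheaf with stalks $N_t$.}
For a tree $T$, glue the diagrams $N_{sh_T(s)}\to\cdots\to N_s$, for $s\in T$,
along their common vertices. Let $\cF(T)\in\cA'$ be the limit of the resulting
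diagram. Restriction makes $\cF$ a presheaf. We claim that $\cF_t\to N_t$ is an
equivalence.

Consider a diagram of spaces $E$ of the same shape, on a tree $T$ with root $t$,
such that $E_s=\colim_iE_{si}$ for all $s\in T$. Every point of $E_t$ lifts to
the limit of $E$ over a smaller tree with root $t$. Indeed, a point of $E_s$
lifts to some $E_{si}$, and this determines compatible points of $E_{sj}$ for
all $j\ge i$; continue level by level. Now let $x$ be compact. Taking
$E_s=\Map(x,N_s)$ shows that $[x,\cF_t]\to[x,N_t]$ is surjective. Given a map
$x\to\cF(T)$, taking for $E_s$ the space of nullhomotopies of $x\to N_s$ shows
that it is injective. This proves the claim.

\emph{Step 2: a smaller presheaf.}
The functor $\cG\mapsto\bigoplus_{t\in\TT}\Phi'(\cG_t)$ sends $T_!x$ to a
countable sum of copies of $\Phi'(x)$. So it is a $\lambda$-copresentation, and
by Step 1 its kernel contains $\cF$. Lift the given map to $a'\to\cF(T_0)$ for a
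tree $T_0$ with root $\emptyset$. Lemma~\ref{small}(2) gives a factorization
$$(T_0)_!a'\to\cG\to\cF$$
with $\cG$ a $\lambda^+$-compact object of the kernel. Then $\cE=\Phi'\circ\cG$
is $\lambda^+$-compact in $\Fun(\HH^{\rm op},\cB')$, and $\cE_t=0$ for all
$t\in\TT$. Write $\cE$ as a filtered colimit of at most $\lambda$ compact
objects $\cE_\alpha$.

Write $|_T$ for restriction to the trees contained in $T$. For every compact
presheaf $\cD$ we have $\colim_T\Hom(\cD|_T,\cE|_T)=0$, where $T$ runs over the
trees with root $t$. It suffices to check this for $\cD=T'_!b$. The colimit is
then $\Hom(b,\cE_t)=0$ if $t\in T'$, and otherwise $\cD|_T=0$ for small $T$. So
for each $\alpha$ and $t$ there is a tree $T(\alpha,t)$ with root $t$ on which
the restriction of $\cE_\alpha\to\cE$ is null.

\emph{Step 3: the branch.}
Define $g_\alpha:\TT\to\NN$ by
$$g_\alpha(s)=\max\{h_{T(\alpha,t)}(s): t\in\TT,\ s\in T(\alpha,t)\}.$$
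The maximum exists because $t$ must be an initial segment of $s$. Since $\TT$ is
countable and $\lambda<\fb$, there is $g:\TT\to\NN$ such that, for each
$\alpha$, we have $g\ge g_\alpha$ outside a finite set. We may also assume that
$g\ge h_{T_0}$ on $T_0$. Define $f$ recursively by $f(n)=g(f|n)$. Then
$f|n\in T_0$ for all $n$.

Given $\alpha$, choose $n$ such that $g\ge g_\alpha$ on sequences of length at
least $n$, and put $t=f|n$. By induction, $f|m\in T(\alpha,t)$ for all $m\ge n$.
Stalks at $f$ can thus be computed after restriction to $T(\alpha,t)$, so
$(\cE_\alpha)_f\to\cE_f$ is null. Since $\cE_f$ is the filtered colimit of the
$(\cE_\alpha)_f$ and $\cB'$ is compactly generated, $\cE_f=0$. In other words,
$d'=\cG_f$ lies in $\cC'$.

If $T$ contains $f|n$ for all large $n$, restriction to this tail of the branch
gives a map $\cF(T)\to\lim_nN_{f|n}$, natural in $T$. We obtain
$$a'\to\cG(T_0)\to\cG_f\to\cF_f\to\lim_nN_{f|n}\to N_\emptyset.$$
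The composite is the given map, because $T_0$ contains the whole branch.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rectangles} in case (ii)]
We construct compact objects $a_t\to c$ for $t\in\TT$, starting from
$a_\emptyset=a$. Given $a_t$, let $b\to\Phi(a_t)$ be the obstruction of the
chain indexed by the initial segments of $t$. By strictness,
$$\Hom(b,\Phi(-))=\colim_i\Hom(p_i,-)$$
for a tower $\cdots\to p_1\to p_0$ of compact objects. After discarding finitely
many terms, the obstruction is represented by a map $p_0\to a_t$. Since
$\Phi(c)=0$, we may also assume that the composite $p_0\to c$ is null. Choose a
nullhomotopy and put $a_{ti}=\cofib(p_i\to a_t)$. This gives a diagram
$$a_t\to\cdots\to a_{t1}\to a_{t0}\to c,$$
and the obstruction becomes null in each $\Phi(a_{ti})$. Hence
$d_f=\colim_na_{f|n}$ lies in $\cC$ for every $f$.

Put $N_t=N(a_t)\in\cC'$. Up to a shift, the cofiber of
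$\colim_iN_{ti}\to N_t$ is
$$\colim_i\{p_i,M\}=(\Hom(b,-)\ot\id)(\Phi\ot\id)(M)=0.$$
So Lemma~\ref{branch} applies to the map $a'\to N(a)$ given by our rectangle. It
factors this map through $d'\to\lim_nN_{f|n}=N(d_f)$ with $d'\in\cC'$. This is a
map of rectangles $(a,a')\to(d_f,d')$.
\end{proof}

\subsection{Sheaves on fiber products}

\begin{cor}\label{kunneth}
If $\cC=\qc(X)$ and $\cC'=\qc(X')$ have copresentations as in case (i) or (ii),
then $(X,X')$ satisfies the K\"unneth formula.
\end{cor}

\begin{proof}
Write $X$ as a colimit of affines $S$. The categories $\cA'$, $\cB'$ and
$\qc(S)$ are compactly generated. By (a), and the K\"unneth formula with an
affine factor,
\begin{align*}
\cJ&\simeq\ker(\cC\ot\cA'\to\cC\ot\cB')
\simeq\lim_S\ker(\qc(S)\ot\cA'\to\qc(S)\ot\cB')\\
&\simeq\lim_S\qc(S)\ot\cC'\simeq\lim_S\qc(S\times X')\simeq\qc(X\times X').
\end{align*}
These equivalences carry $\iota$ to the external product. Apply
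Theorem~\ref{tensor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Proposition~\ref{limits} and Corollary~\ref{kunneth} give the K\"unneth formula
for any two countable stacks. Using it for $(X,X')$ and $(Y,Y)$, and then
Lemma~\ref{affine} for the diagonal of $Y$, we find
\begin{align*}
\qc(X)\ot_{\qc(Y)}\qc(X')
&\simeq(\qc(X)\ot\qc(X'))\ot_{\qc(Y)\ot\qc(Y)}\qc(Y)\\
&\simeq\qc(X\times X')\ot_{\qc(Y\times Y)}\qc(Y)\\
&\simeq\qc(X\times_YX').\qedhere
\end{align*}
\end{proof}

\subsection{Integral transforms}

The passage from tensors to functors follows \cite[Corollary 4.8, Theorem
4.14]{BFN}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $p$ and $p'$ be the projections from $X\times_YX'$. The transform with
kernel $K$ is $p'_*(K\ot p^*(-))$. If this construction is an equivalence, then
evaluating at $\cO_X$ shows that $K\mapsto p'_*K$ preserves colimits. For affine
$X'$ this says that $f$ is concentrated.

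Conversely, let $f$ be concentrated. Then the transforms are linear, preserve
colimits, and commute with base change in $X'$. Both sides of the asserted
equivalence take colimits in $X'$ to limits, so we may assume that $X'=S$ is
affine. The map $S\to Y$ is $0$-affine, since its fiber over an affine $S'$ is
the fiber of the diagonal over $S\times S'$. Lemma~\ref{affine} gives
$$\Fun_{\qc(Y)}(\qc(X),\qc(S))\simeq\Fun_{\qc(S)}(\qc(X\times_YS),\qc(S)).$$
Changing the ground ring, we may assume that $Y=S=\Spec k$.

We must now show that the pairing $\Gamma(X,-\ot-)$ makes $\qc(X)$ self-dual.
Since $X$ is countable, part (1) lets us regard $\Delta_*\cO_X$ as an object of
$\qc(X)\ot\qc(X)$, and we take it as the unit. By base change and the projection
formula for $f$, the functor $\id\ot\Gamma$ is $p_{1*}$. By the projection
formula for $\Delta$,
$$p_{1*}(\Delta_*\cO_X\ot p_2^*M)\simeq p_{1*}\Delta_*M\simeq M.$$
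This is one duality identity, and the other is symmetric.
\end{proof}

\section{Uncountable stacks}

In this section we prove Theorems~\ref{dualizable} and~\ref{classification}.
Every restriction on the K\"unneth formula will come from
Lemma~\ref{elements}(2). For an affine $S\to X$, say that a map $d\to\cO_X$ is
\emph{onto at $S$} if $1$ lifts to $\pi_0\Gamma(S,d)$.

\subsection{Wedges of profinite sets}

For a set $E$, let $T_E=\Spec\bigotimes_E(k\times k)$. This is the profinite set
of subsets $I\subset E$, and we take $I=E$ as its base point. The base point is
the limit of the open and closed subschemes $\{I\supset j\}$, for finite
$j\subset E$. So a map $d\to\cO$ that is onto at the base point is onto at every
$I$ containing a suitable finite set $j$.

A wedge $\bigvee_\beta T_{E_\beta}$ is the colimit that identifies the base
points. Sheaves on the branches that vanish at the base points glue to a sheaf
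on the wedge, and maps into such a sheaf can be given branch by branch. The same
holds after taking the product with any stack.

\begin{example}\label{wedges}
The K\"unneth formula fails for $X=\bigvee_{n\in\NN}T_{\aleph_1}$ and
$X'=\bigvee_{\alpha<\aleph_1}T_\NN$. Let $x_{n,\alpha}$ be the point
$\aleph_1\setminus\{\alpha\}$ on the $n$th branch of $X$. Let $x'_{\alpha,n}$ be
the point $\NN\setminus\{n\}$ on the $\alpha$th branch of $X'$. The skyscrapers
at $(x_{n,\alpha},x'_{\alpha,n})$, one on each product of branches, glue to a
sheaf $N$ with a restriction map $q:\cO\to N$.

If the formula held, Lemma~\ref{elements}(2) would give maps $d\to\cO_X$ and
$d'\to\cO_{X'}$, onto at the base points, with $q|_{d\bt d'}$ null. For each
$n$, the first is onto at $x_{n,\alpha}$ for all but finitely many $\alpha$. So
some $\alpha$ works for every $n$. For this $\alpha$, the second is onto at some
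$x'_{\alpha,n}$. Then $q|_{d\bt d'}$ is nonzero at
$(x_{n,\alpha},x'_{\alpha,n})$, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem \ref{dualizable}]
Sufficiency is \cite[Ch.~3, \S3.1]{GR}. For necessity, put $\cC=\qc(X)$ and take
a localization $\pi:\cP=\Ind(\cC^\mu)\to\cC$ with right adjoint $\pi^R$. We will
show that $\ker\pi$ is closed under products. Applied to the fibers of the units
$P\to\pi^R\pi P$, this shows that $\pi$ preserves products. Then $\pi$ has a
left adjoint. It is fully faithful because $\pi^R$ is, and it is $k$-linear
because $k$ generates $\Mod_k$. So $\cC$ is a retract of $\cP$, and is
dualizable.

Let $Z_\beta\in\ker\pi$, and let $\omega=\Gamma(S,-)$ for an affine $S\to X$.
Since we may shift the $Z_\beta$, it suffices to show that
$\pi_0\omega\pi(\prod Z_\beta)=0$. An element of this group is the image of some
$x\in\pi_0\omega(c)$ under a family of maps $z_\beta:c\to Z_\beta$, with
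$c\in\cC^\mu$. We seek $d\to c$ in $\cC^\mu$ such that $x$ lifts to $\omega(d)$
and every $z_\beta|_d$ is null.

Write $Z_\beta$ as the formal colimit of objects $Z_{\beta,j}\in\cC^\mu$. By
cofinality, we may assume that $j$ runs over the finite subsets of a set
$E_\beta$ and that $z_\beta$ is represented by a map $c\to Z_{\beta,\emptyset}$.
Let $\cO_j$ be the summand of the structure sheaf of $T_{E_\beta}$ supported on
$\{I\supset j\}$. Inclusions of summands make it contravariant in $j$. Form the
coend
$$N_\beta=\int^jZ_{\beta,j}\bt\cO_j\in\qc(X\times T_{E_\beta}).$$
Its fiber at $I$ is $\colim_{j\subset I}Z_{\beta,j}$. This is $Z_{\beta,I}$ for
finite $I$, and it is $\pi Z_\beta=0$ at the base point. Put
$X'=\bigvee_\beta T_{E_\beta}$. The maps
$c\bt\cO\to Z_{\beta,\emptyset}\bt\cO_\emptyset\to N_\beta$ glue to a map
$q:c\bt\cO_{X'}\to N$ on $X\times X'$.

Apply the K\"unneth formula and Lemma~\ref{elements}(2), with $\omega'$ the
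fiber at the base point. We get $d\to c$ such that $x$ lifts, and
$d'\to\cO_{X'}$ onto at the base point, with $q|_{d\bt d'}$ null. We may take
$d$ to be $\mu$-compact, since $\omega$ preserves filtered colimits. On each
branch, $d'\to\cO$ is onto at some finite set $j$. Taking the fiber there shows
that $d\to Z_{\beta,j}$ is null, as required.
\end{proof}

\subsection{Algebraic stacks: sufficiency}

From now on $k$, $X$ and $X'$ are as in Theorem~\ref{classification}. Their
quasi-compact opens are Noetherian, so each meets only finitely many irreducible
components. We use the following theorem of Stefanich \cite{S2}: if $V$ is a
well stabilized Noetherian algebraic stack with affine stabilizers and separated
diagonal, then $\qc(V)$ is dualizable.

\begin{proof}[Proof of sufficiency in Theorem \ref{classification}]
Assume (1). Let $Z$ run over the finite unions of irreducible components of $X$,
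and let $\qc_Z(X)$ be the category of sheaves supported on $Z$. Its inclusion in
$\qc(X)$ has a colimit preserving right adjoint $\Gamma_Z$. For a quasi-compact
open $V\supset Z$, the category $\qc_Z(X)\simeq\qc_Z(V)$ is a retract of
$\qc(V)$, so it is dualizable. Every quasi-compact open lies in some $Z$, so
$\colim_Z\Gamma_Z\simeq\id$. It follows that $\qc(X)$ is the limit of the
$\qc_Z(X)$ along the functors $\Gamma_Z$, or equivalently their colimit along
the inclusions. A colimit of dualizable categories along functors with colimit
preserving right adjoints is dualizable \cite[Ch.~1, \S6.3]{GR}. So the
K\"unneth formula holds.

Assume (2). Let $\mu$ be an uncountable regular cardinal. If all irreducible
components of one of our stacks have size less than $\mu$, then each meets fewer
than $\mu$ others, and so every connected component has size less than $\mu$.
Connected components are open, and $\qc$ takes disjoint unions to products,
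which are also coproducts of categories. We may therefore assume that $X$ has
size at most $\aleph_0$, and that $X'$ has size at most $\lambda$ for an
infinite $\lambda<\fb$.

Since its diagonal is quasi-compact and separated, $X$ has a smooth hypercover
whose terms are countable disjoint unions of connected affines of finite type.
These affines form a countable diagram that computes $\qc(X)$. By
Proposition~\ref{limits}, $\qc(X)$ has a strict $\aleph_0$-copresentation. In
the same way $\qc(X')$ has a $\lambda$-copresentation. Apply
Corollary~\ref{kunneth} in case (ii).
\end{proof}

\subsection{Algebraic stacks: necessity}

Large components and additive stabilizers obstruct the formula in the same way.
Each supplies many sequences of maps out of $\cO$, such that a map $d\to\cO$
that is onto at a fixed chart kills only finitely many terms of each sequence.

\begin{lemma}\label{large}
Let $W$ be an irreducible component of $X$ or $X'$, with its reduced structure,
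of size at least $\kappa\ge\aleph_0$. There are an affine $S\to W$ and a locally
finite family of closed substacks $(Z_\alpha)_{\alpha<\kappa}$, disjoint from
the image of $S$, whose ideals $I_\alpha$ have the following property. If
$d\to\cO_W$ is onto at $S$, then for each $\alpha$ the composite
$d\to\cO_W/I_\alpha^e$ is nonzero on $\pi_0$ for all large $e$.
\end{lemma}

\begin{proof}
Take a smooth map $S\to W$ from a nonempty affine, with image $U$. By
transfinite induction choose points $w_\alpha$ and quasi-compact opens
$U_\alpha\ni w_\alpha$, for $\alpha<\kappa$, with
$w_\alpha\notin U\cup\bigcup_{\beta<\alpha}U_\beta$. Let $V$ be a quasi-compact
open. The chain of opens $V\cap\bigcup_{\beta\le\alpha}U_\beta$ increases
strictly whenever $w_\alpha\in V$, so this happens only finitely often. Hence
the closures $Z_\alpha$ of the $w_\alpha$ form a locally finite family, and they
miss $U$.

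The image of $\pi_0d\to\cO_W$ is an ideal $\mathfrak a$ that is the unit ideal
on the dense open $U$. The preimage of $U$ in any smooth chart is dense. So
$\mathfrak a$ is nonzero in the local ring of a chart at a point over
$w_\alpha$. By Krull's intersection theorem, $\mathfrak a\not\subset I_\alpha^e$
for large $e$.
\end{proof}

The next lemma uses the feature of $B\Ga$ behind the counterexamples of Neeman
\cite{Ne} and of Hall, Neeman and Rydh \cite{HNR}.

\begin{lemma}\label{additive}
Let $W=B\Ga$ over a field $K$ of characteristic $p$, with its atlas
$S=\Spec K$. There are maps $q_{n,e}:\cO_W\to\cO_W[n]$, for $n,e\in\NN$, with
the following property. If $d\to\cO_W$ is onto at $S$, then for each $n$ the map
$q_{n,e}|_d$ is nonzero for all large $e$.
\end{lemma}

\begin{proof}
Representations of $\Ga$ are modules over $K[u_0,u_1,\dots]/(u_0^p,u_1^p,\dots)$
in which each vector is killed by almost all $u_e$. Their bounded derived
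category is the bounded part of $\qc(W)$. Let $q_{n,e}$ be the inflation of a
nonzero class in $\operatorname{Ext}^n_{R_e}(K,K)$, where $R_e=K[u_e]/(u_e^p)$.
Restricting it to $R_e$ gives back that class.

Fix $n$. We may replace $d$ by $\tau_{\ge0}d$. We may then replace it by
$\tau_{\le n}d$, which does not change maps to $\cO_W$ or $\cO_W[n]$. So assume
that $d\to K$ is a map of bounded complexes of representations. A $0$-cycle
mapping to $1$ generates a finite-dimensional representation $V$ of cycles. For
large $e$, the element $u_e$ kills $V$, so the surjection $V\to K$ splits over
$R_e$. Then $q_{n,e}|_V\ne0$, and hence $q_{n,e}|_d\ne0$.
\end{proof}

\begin{lemma}[cf.\ \cite{Gr}]\label{function}
Let $(\kappa,\kappa')$ be $(\aleph_0,\fb)$ or $(\aleph_1,\aleph_1)$. There is a
function $e:\kappa\times\kappa'\to\NN$ such that for all $u:\kappa\to\NN$ and
$v:\kappa'\to\NN$, some pair $(\alpha,\beta)$ has
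$e(\alpha,\beta)>\max(u(\alpha),v(\beta))$.
\end{lemma}

\begin{proof}
In the first case put $e(n,\beta)=f_\beta(n)$ for an unbounded family
$(f_\beta)_{\beta<\fb}$. If there were no such pair, then $n\mapsto u(n)+n$
would eventually dominate every $f_\beta$. In the second case choose
$e(-,\beta)$ injective on the countable set $\{\alpha<\beta\}$. The function $u$
is constant on some countably infinite set. This set lies below some $\beta$,
and $e(-,\beta)$ is unbounded on it.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{classification}]
Suppose that the K\"unneth formula holds, but that (1) and (2) fail in both
orders. Since (2) fails, after an exchange we are in one of two situations.
\begin{itemize}
\item $X$ and $X'$ have components $W$ and $W'$ of size at least $\aleph_1$. Put
$(\kappa,\kappa')=(\aleph_1,\aleph_1)$.
\item $X'$ has a component $W'$ of size at least $\fb$. Put
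$(\kappa,\kappa')=(\aleph_0,\fb)$. Since (1) fails, either $X$ has a component
$W$ of infinite size, or $X$ is not well stabilized. In the latter case, as $X$
has affine stabilizers, there is a quasi-affine map $W=B\Ga\to X$, where $\Ga$
is taken over some field of characteristic $p$ \cite[\S4]{HNR}.
\end{itemize}
By Lemma~\ref{affine}, applied twice, $(W,W')$ satisfies the K\"unneth formula.

Lemma~\ref{large} or Lemma~\ref{additive} provides an affine $S\to W$ and maps
$q_{\alpha,e}:\cO_W\to N_{\alpha,e}$ for $\alpha<\kappa$. Here $N_{\alpha,e}$ is
$\cO_W/I_\alpha^e$ or $\cO_W[\alpha]$. Likewise Lemma~\ref{large} provides
$S'\to W'$ and $q'_{\beta,e}:\cO_{W'}\to N'_{\beta,e}$ for $\beta<\kappa'$. With
$e$ as in Lemma~\ref{function}, put
$$N=\bigoplus_{\alpha,\beta}
N_{\alpha,e(\alpha,\beta)}\bt N'_{\beta,e(\alpha,\beta)}.$$
On each smooth affine chart of $W\times W'$, only finitely many summands have
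homotopy in any given degree. So the sum is also a product, on every such chart
and hence in $\qc(W\times W')$. We obtain a map $q:\cO\to N$ with components
$q_{\alpha,e(\alpha,\beta)}\bt q'_{\beta,e(\alpha,\beta)}$.

The sheaf $N$ vanishes on $S\times S'$. By Lemma~\ref{elements}(2), there are
maps $d\to\cO_W$ and $d'\to\cO_{W'}$, onto at $S$ and $S'$, with $q|_{d\bt d'}$
null. Choose $u$ such that $q_{\alpha,e}|_d\ne0$ for $e>u(\alpha)$. Choose $v$
such that $q'_{\beta,e}|_{d'}$ is nonzero on $\pi_0$ for $e>v(\beta)$. By
Lemma~\ref{function}, there is a pair $(\alpha,\beta)$ for which
$e=e(\alpha,\beta)$ satisfies both inequalities.

Take a smooth affine chart $T\to W'$ such that
$\gamma=\Gamma(T,q'_{\beta,e}|_{d'})$ is nonzero on $\pi_0$. Applying
$\id\ot\Gamma(T,-)$ to the $(\alpha,\beta)$ component of $q|_{d\bt d'}$ shows
that $q_{\alpha,e}|_d\ot\gamma$ is null. Since $k$ is a field, the identity of
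$k$ factors through $\gamma$. So $q_{\alpha,e}|_d$ is null, a contradiction.
\end{proof}

\section{Applications}\label{applications}

We conclude with centers and traces. For a symmetric monoidal category $\cC$,
these are $\mathcal Z(\cC)=\Fun_{\cC\ot\cC}(\cC,\cC)$ and
$\mathcal Tr(\cC)=\cC\ot_{\cC\ot\cC}\cC$. For a simplicial set $\Sigma$, write
$\cC\ot\Sigma$ for the colimit of the constant $\Sigma$-diagram with value $\cC$
in commutative algebras. The following is due to \cite{BFN} for perfect stacks.
For quasi-compact geometric stacks and compact manifolds $\Sigma$, its second
formula was known after left completion \cite{S1}.

\begin{cor}
Let $X$ be a countable stack with quasi-affine diagonal, over any $k$, and let
$\Sigma$ be a finite simplicial set. Then
$$\mathcal Z(\qc(X))\simeq\qc(X^{S^1})\simeq\mathcal Tr(\qc(X)),\qquad
\qc(X)\ot\Sigma\simeq\qc(X^\Sigma).$$
\end{cor}

\begin{proof}
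A product of countable stacks is countable: products of perfect stacks are
perfect, and (a) gives $\qc(X\times X')\simeq\lim_{i,j}\qc(X_i\times X'_j)$. So
Theorem~\ref{main}(1) gives $\qc(X)^{\ot n}\simeq\qc(X^n)$. The first formula
now follows from the two parts of Theorem~\ref{main}, applied to
$X\to X\times X\leftarrow X$.

For the second, induct on the dimension and the number of cells. We have just
treated finite sets. Attaching an $n$-cell with $n\ge1$ replaces $X^\Sigma$ by
$X^\Sigma\times_{X^{S^{n-1}}}X$. The iterated diagonal $X\to X^{S^{n-1}}$ is
quasi-affine, so by Lemma~\ref{affine} the functor $\qc$ takes this fiber
product to the corresponding pushout of commutative algebras.
\end{proof}

\end{document}
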